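\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title{Even Artin groups are determined by their finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every Coxeter matrix $M$ has an even reduction $\bar M$, obtained by identifying the generators related by odd entries.
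We prove that $\bar M$ is determined by the finite metabelian quotients of the Artin group $A[M]$.
In particular, two even Artin groups are isomorphic only if their Coxeter matrices are isomorphic, as conjectured by Blasco-Garc\'ia and Paris.
We deduce that an even Artin group is distinguished from all other Artin groups by its finite quotients.
We also determine what the finite nilpotent quotients of an Artin group detect; they do not suffice to distinguish even Artin groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A \emph{Coxeter matrix} is a symmetric matrix $M=(m_{s,t})_{s,t\in S}$, indexed by a finite set $S$, with $1$ on the diagonal and with all other entries in $\{2,3,\dots,\infty\}$.
Its \emph{Artin group} $A[M]$ is generated by $S$, subject to one relation
\[
sts\cdots=tst\cdots\qquad(m_{s,t}\text{ letters on each side})
\]
for each pair $s\ne t$ with $m_{s,t}<\infty$.
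Adding the relations $s^2=1$ gives the \emph{Coxeter group} $W[M]$.
The matrix and its Artin group are called \emph{even} if every finite entry off the diagonal is even, and \emph{right-angled} if every such entry is $2$.
We write $M\simeq M'$ if some bijection between the index sets carries $M$ to $M'$.
A family of Coxeter matrices, or the corresponding family of Artin groups, is \emph{rigid} if $A[M]\simeq A[M']$ implies $M\simeq M'$ within the family.

The family of all Artin groups is not rigid (Brady--McCammond--M\"uhlherr--Neumann \cite{BMMN}).
Rigidity holds for right-angled Artin groups (Droms \cite{Droms}), for those of spherical type (Paris \cite{Paris}), for those of affine type (Hughes--Ng--Ragosta--Scherich--Verberne \cite{HNRSV}), and for those defined by a cycle (Sartori \cite{Sartori}).
The isomorphism problem is also solved for Artin groups of large type, that is, with no entry equal to $2$ (Vaskou \cite{Vaskou}, Martin--Vaskou \cite{MV}).

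Blasco-Garc\'ia and Paris \cite{BP} conjectured that the family of even Artin groups is rigid.
They proved rigidity for the matrices whose entries off the diagonal lie in $\{2c,\infty\}\cup\{2d^r\mid r\ge1\}$, where $c\ge1$ and $d\ge2$ are fixed coprime integers.
Their invariant is the Lie algebra of the lower central series truncated in degree three, and they showed that it cannot settle the general case.
Escart\'in Ferrer--Leoni--Mart\'inez P\'erez \cite{ELM} attached to $M$ a $p$-part $M_p$ for each prime $p$, and proved that it is an isomorphism invariant among the Artin groups for which $M_p$ is of type FC.
They also observed that the $p$-parts together do not determine the group.
As for finite quotients, Kropholler--Wilkes \cite{KW} proved that they distinguish right-angled Artin groups from each other, and Liu \cite{Liu} that they distinguish a right-angled Artin group from all other Artin groups.
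See \cite{GHP,HNRSV} for the spherical type.
The conjecture is recorded as open in \cite{ELM} and \cite{Liu}.

In this paper we prove the conjecture in a stronger form.
With an arbitrary Coxeter matrix $M$ we associate an even matrix $\bar M$, its \emph{even reduction}, which equals $M$ when $M$ is even.
Our main result is that, \emph{if $A[M]$ and $A[M']$ have the same finite metabelian quotients, then $\bar M\simeq\bar M'$} (see Theorem \ref{thm:main}).
So, the family of even Artin groups is rigid (see Corollary \ref{cor:even}).
Moreover, \emph{if $M$ is even, $M'$ is arbitrary, and $A[M]$ and $A[M']$ have the same finite quotients, then $M\simeq M'$} (see Corollary \ref{cor:all}).
When both matrices have odd entries we obtain an invariant, not a classification.

Nilpotent quotients see the primes one at a time.
To link the primes we use the dimension of the space of cocycles of $A[M]$ twisted by a character of finite order, in other words the characteristic varieties of $A[M]$.
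These were computed for right-angled Artin groups by Dimca--Papadima--Suciu \cite{DPS}, and their behaviour under profinite completion is studied by Suciu \cite{Suciu}.
For even Artin groups, related computations appear in Blasco-Garc\'ia--Cogolludo-Agust\'in \cite{BC} and Kochloukova \cite{Koch}, and our dead edges are modelled on those used to describe the invariant $\Sigma^1$, which serves in \cite{ELM} to distinguish some groups of rank three.
The point of our proof is that the entries $\ge6$ of $\bar M$ can be located from the components of these varieties that avoid the trivial character, while the entries $2$ and $4$ are then read from the $2$-part.

In Section \ref{sec2} we show that the finite $p$-groups which are quotients of $A[M]$ determine $M_p$ (see Theorem \ref{thm:p}).
This removes the FC hypothesis from the result of \cite{ELM} and answers a question of \cite{Liu}.
Section \ref{sec3} contains a criterion for two even Coxeter matrices to be isomorphic, and Section \ref{sec4} the study of twisted cocycles.
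The main result is proved in Section \ref{sec5}, and the examples of Section \ref{sec6} show that its hypotheses cannot be weakened in the obvious ways.

\section{Nilpotent quotients of an Artin group}\label{sec2}

Let $M=(m_{s,t})_{s,t\in S}$ be a Coxeter matrix.
Let $V$ be the quotient of $S$ by the smallest equivalence relation that identifies $s$ and $t$ whenever $m_{s,t}$ is odd.
For distinct $u,v\in V$, let $\bar m_{u,v}$ be the greatest common divisor of the finite entries $m_{s,t}$ with $s\in u$ and $t\in v$, and let $\bar m_{u,v}=\infty$ if there is no such entry.
This defines an even Coxeter matrix $\bar M$ over $V$, the \emph{even reduction} of $M$.

We encode $\bar M$ by a weighted graph $(\Gamma,n)$.
The vertex set of $\Gamma$ is $V$, its edges are the pairs $e=\{u,v\}$ with $u\ne v$ and $\bar m_{u,v}<\infty$, and the \emph{weight} of such an edge is $n(e)=\bar m_{u,v}/2$.
For a prime $p$, with valuation $\nu_p$, the \emph{$p$-part} $M_p$ is the even Coxeter matrix encoded by $\Gamma$ and the weights $p^{\nu_p(n(e))}$.
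Throughout the paper, the objects attached to a second matrix $M'$ carry a prime.

Two groups have \emph{the same finite quotients} of a given kind if every finite group of that kind which is a quotient of one is a quotient of the other.
We will use the fact that two topologically finitely generated profinite groups with the same finite continuous quotients are isomorphic (see \cite{DFPR} and \cite[Section 3.2]{RZ}).

\begin{thm}\label{thm:p}
Let $M$ and $M'$ be Coxeter matrices and let $p$ be a prime.
Then $A[M]$ and $A[M']$ have the same finite quotients of $p$-power order if and only if $M_p\simeq M'_p$.
\end{thm}

The last assertion of the following lemma is \cite[Theorem B]{ELM}.

\begin{lem}\label{lem:reduction}
The group $A[\bar M]$ is the quotient of $A[M]$ by the relations $s=t$, for $m_{s,t}$ odd.
Every homomorphism from $A[M]$ to a nilpotent group factors through $A[\bar M]$, and every homomorphism to a finite $p$-group factors through the further quotient $A[M_p]$.
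\end{lem}

\begin{proof}
In any group, $(uv)^k=(vu)^k$ holds if and only if $(uv)^k$ commutes with $u$.
So the integers $k$ for which it holds form a subgroup of $\Z$.
This proves the first assertion.
If two elements of a nilpotent group satisfy an Artin relation of odd length, then they are conjugate in the subgroup they generate.
This subgroup is nilpotent with cyclic abelianization, hence it is cyclic, and the two elements are equal.
Finally, in a finite $p$-group the above subgroup of $\Z$ contains a power of $p$, so it contains $p^{\nu_p(k)}$ whenever it contains $k\ge1$.
\end{proof}

Let $(\gamma_kG)_{k\ge1}$ denote the lower central series of a group $G$, and let $G_p[M]$ be the pro-$p$ completion of $A[M]/\gamma_3A[M]$.
The abelianization of $A[M]$ is free on $V$, so the group of continuous homomorphisms $G_p[M]\to\F_p$ is $\F_p^V$.
For $X\subset V$ we denote by $\langle X\rangle$ the subspace of the elements supported in $X$.
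The proof of the next lemma rests on the conjugacy of maximal tori, a device known from the isomorphism problem for monoid rings (see Gubeladze \cite{Gub}).

\begin{lem}\label{lem:torus}
Let $\psi:G_p[M]\to G_p[M']$ be an isomorphism, and let $\varphi:\F_p^V\to\F_p^{V'}$ be the map $\chi\mapsto\chi\circ\psi^{-1}$.
There is a bijection $\sigma:V\to V'$ which is an isomorphism from $M_p$ to $M'_p$, and such that $\sigma(X)=X'$ whenever $X\subset V$ and $X'\subset V'$ satisfy $\varphi(\langle X\rangle)=\langle X'\rangle$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:reduction} and \cite[Theorem 2.1]{BP}, the group $\gamma_2A[M]/\gamma_3A[M]$ is the direct sum, over the pairs $\{u,v\}$ of distinct vertices, of the cyclic groups generated by the commutators $[u,v]$; the order of $[u,v]$ is $n(\{u,v\})$ if $\{u,v\}$ is an edge and is infinite otherwise.
Pro-$p$ completion is exact on finitely generated nilpotent groups.
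Hence the abelianization $H$ of $G_p[M]$ is the free $\Z_p$-module on $V$, and the kernel of the commutator map $\Lambda^2H\to G_p[M]$ is
\[
R=\bigoplus_{e=\{u,v\}\text{ edge}}n(e)\,\Z_p\,u\wedge v\,.
\]
For $k\ge0$ let $R_k\subset\Lambda^2(H/pH)$ be the image of $\{x\in\Lambda^2H\mid p^kx\in R\}$.
It is spanned by the elements $u\wedge v$ such that $e=\{u,v\}$ is an edge with $\nu_p(n(e))\le k$.
The isomorphism $\psi$ carries $R$ onto $R'$, hence $R_k$ onto $R'_k$.

Extend the scalars to an algebraic closure $\K$ of $\F_p$, and note that $H/pH$ is dual to $\F_p^V$.
Let $\mathcal G$ be the closed subgroup of $\mathrm{GL}(\K^V)$ that stabilizes every $R_k$, and every $\langle X\rangle$ whose image under $\varphi$ is of the form $\langle X'\rangle$.
Let $\mathcal T$ and $\mathcal T'$ be the diagonal tori of $\mathrm{GL}(\K^V)$ and $\mathrm{GL}(\K^{V'})$.
Both $\mathcal T$ and $\varphi^{-1}\mathcal T'\varphi$ lie in $\mathcal G$, and they are maximal tori of it.
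Maximal tori of a linear algebraic group are conjugate \cite[Corollary 11.3]{Borel}, so $g\mathcal Tg^{-1}=\varphi^{-1}\mathcal T'\varphi$ for some $g\in\mathcal G$.
Then $\varphi g$ conjugates $\mathcal T$ to $\mathcal T'$, hence sends the coordinate lines of $\K^V$ to those of $\K^{V'}$.
Let $\sigma$ be the resulting bijection.
Since $\varphi g$ and $\varphi$ give the same images to the $R_k$ and to the subspaces $\langle X\rangle$ under consideration, $\sigma$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
If the finite quotients of $p$-power order are the same, then $G_p[M]\simeq G_p[M']$, and Lemma \ref{lem:torus} gives $M_p\simeq M'_p$.
The converse follows from Lemma \ref{lem:reduction}.
\end{proof}

\section{Isomorphism between weighted graphs}\label{sec3}

Let $\Gamma$ be a finite simple graph with vertex set $V$.
We denote by $\lk(v)$ the set of neighbours of $v$, and we set $\st(v)=\lk(v)\cup\{v\}$ and $\st(X)=\bigcup_{v\in X}\st(v)$.
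As in Kim--Makar-Limanov--Neggers--Roush \cite{KMNR}, we write $u\preceq v$ if $\lk(u)\subset\st(v)$.
This is a quasi-order.
We denote by $\equiv$ the associated equivalence relation, and its classes are simply called \emph{classes}.
A class spans either a complete graph or a graph without edges, and two distinct classes are joined either by all possible edges or by none (see \cite[Lemmas 3.1--3.3]{BP}).
So, a permutation of $V$ that preserves each class is an automorphism of $\Gamma$.
Note also that, for adjacent vertices, $u\preceq v$ means $\st(u)\subset\st(v)$.

A subset $X\subset V$ is a \emph{lower set} if $v\in X$ and $u\preceq v$ imply $u\in X$.
We set ${\downarrow}v=\{u\mid u\preceq v\}$.
For any $X\subset V$ let $b(X)$ be the number of connected components of the subgraph spanned by $X$, and let
\[
c(X)=b(X)+|V\setminus\st(X)|\,.
\]
By M\"obius inversion there are unique integers $a_Y$, $Y\subset V$, such that $c(X)=\sum_{Y\supset X}a_Y$ for all $X$.

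\begin{lem}\label{lem:lower}
The lower sets are exactly the sets obtained by unions and intersections from $\emptyset$, $V$ and the sets $Y$ with $a_Y\ne0$.
\end{lem}

\begin{proof}
Let $w\preceq v$, and let $X$ contain $v$ but not $w$.
If $w$ has neighbours in $X$, then they lie in the component of $v$, so adding $w$ changes neither $b(X)$ nor $\st(X)$.
If not, adding $w$ increases both $b(X)$ and $|\st(X)|$ by one.
Thus $c(X\cup\{w\})=c(X)$.
If $Y$ contains $v$ but not $w$, the terms of $a_Y=\sum_{X\supset Y}(-1)^{|X\setminus Y|}c(X)$ therefore cancel in pairs.
So, every $Y$ with $a_Y\ne0$ is a lower set.

Now let $v\in V$, and suppose that $w\ne v$ belongs to every $Y$ such that $v\in Y$ and $a_Y\ne0$.
Then $c(\{v\})=c(\{v,w\})$.
The definition of $c$ gives $c(\{v\})-c(\{v,w\})=|\lk(w)\setminus\st(v)|$, hence $w\preceq v$.
So, ${\downarrow}v$ is the intersection of $V$ and of these sets $Y$.
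Every lower set is a union of sets ${\downarrow}v$.
\end{proof}

A \emph{weight} on $\Gamma$ is a map $n$ from the edges to the positive integers.
An edge $e$ is \emph{$n$-heavy} if $n(e)\ge2$, and \emph{$n$-big} if $n(e)\ge3$.

\begin{prop}\label{prop:criterion}
Let $n$ and $n'$ be weights on $\Gamma$ such that $\nu_2\circ n=\nu_2\circ n'$.
Let $\beta$ be a bijection from the $n$-big edges to the $n'$-big edges such that $n'(\beta(e))=n(e)$ for all $e$.
Suppose that, whenever $e'=\beta(e)$ is different from $e$, one of the following holds.
\begin{itemize}
\item[(a)] We have $e=\{s,t\}$ and $e'=\{s,t'\}$ with $t\equiv t'$, the edge $e$ is the only $n$-heavy edge containing $t$, and $e'$ is the only $n'$-heavy edge containing $t'$.
\item[(b)] The set $e\cup e'$ lies in one class, $e$ meets no other $n$-heavy edge, and $e'$ meets no other $n'$-heavy edge.
\end{itemize}
Then $(\Gamma,n)$ and $(\Gamma,n')$ are isomorphic.
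\end{prop}

\begin{proof}
We argue by induction on the number of edges moved by $\beta$.
If there is none, then $n=n'$, because a weight equal to $1$ or $2$ is determined by its $2$-adic valuation.

Suppose that $e'=\beta(e)\ne e$.
Set $B=\{t\}$ and $B'=\{t'\}$ in case (a), and $B=e$ and $B'=e'$ in case (b).
Let $\tau$ be an involution of $V$ that exchanges $B\setminus B'$ with $B'\setminus B$ and fixes all other vertices.
It preserves each class, so it is an automorphism of $\Gamma$, and it exchanges $e$ and $e'$.
The function $\nu_2\circ n=\nu_2\circ n'$ takes the same value on $e$ and $e'$.
It vanishes on any other edge meeting $B\cup B'$, since such an edge has weight $1$ for $n$ or for $n'$.
Hence this function is invariant under $\tau$.

Replace $n'$ by $n'\circ\tau$ and $\beta$ by $\tau\circ\beta$.
Now $e$ is fixed.
If $g\ne e$ is $n$-big, then $g$ is disjoint from $B$ and $\beta(g)$ is disjoint from $B'$, so $\tau$ fixes $g\cap\beta(g)$ pointwise.
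Therefore the edges fixed by $\beta$ are fixed by $\tau\circ\beta$, and (a) or (b) still holds for each edge that is still moved.
The inductive hypothesis applies.
\end{proof}

\section{Cocycles associated to the characters of an Artin group}\label{sec4}

Let $M$ be any Coxeter matrix, and let $(\Gamma,n)$ be the weighted graph of $\bar M$.
We consider the group of characters
\[
\T=\Hom(A[M],\Q/\Z)=(\Q/\Z)^V\,.
\]
For $\chi\in\T$ we set $\supp(\chi)=\{v\in V\mid\chi(v)\ne0\}$, and $\chi(e)=\chi(u)+\chi(v)$ for an edge $e=\{u,v\}$.
For $X\subset V$ we denote by $\T_X$ the subgroup of the characters supported in $X$.

A \emph{flat} is a coset of a divisible subgroup of $\T$, and this subgroup is its \emph{direction}.
We work with flats, rather than with algebraic subvarieties, because any isomorphism of abstract groups preserves them.

\begin{lem}\label{lem:flats}
A flat contained in a finite union of flats is contained in one of them.
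The indicator functions $\one_F$ of the flats $F$ are linearly independent.
\end{lem}

\begin{proof}
If a group is covered by finitely many cosets of subgroups, then one of these subgroups has finite index (Neumann \cite{Neumann}).
A divisible group has no proper subgroup of finite index.
This proves the first assertion.
For the second, a maximal flat among those occurring in a linear relation has a point lying in none of the others.
\end{proof}

Fix an integer $q\ge1$ divisible by $2m_{s,t}$ for all finite entries $m_{s,t}$.
A \emph{wall} is a flat defined by one equation
\[
\chi(u)=\theta\quad\text{or}\quad\chi(u)+\chi(v)=\theta\,,\qquad\text{where }u\ne v\text{ and }q\theta=0\,.
\]
A non-empty intersection of walls is a coset of a group defined by such equations with $\theta=0$.
Draw an edge between $u$ and $v$ for each equation of the second kind.
A component of the resulting graph contributes a factor $\Q/\Z$ to this group if it is bipartite and meets no equation of the first kind, and a factor of order at most $2$ otherwise.
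So the intersection is a finite union of cosets of a group
\begin{equation}\label{eq:direction}
\{x_1\lambda_1+\dots+x_k\lambda_k\mid x_i\in\Q/\Z\}\,,
\end{equation}
where $\lambda_1,\dots,\lambda_k\in\{0,1,-1\}^V$ are non-zero and have disjoint supports.
These cosets, and $\T$ itself, are called \emph{layers}.
There are finitely many of them.

A point of a layer $F$ is \emph{generic} if every wall through it contains $F$.
By Lemma \ref{lem:flats} generic points exist, and a layer through a generic point of $F$ contains $F$.
Every character is a generic point of exactly one layer.
Let $f:\T\to\Z$ be a function such that $f(\chi)$ depends only on the set of walls through $\chi$, and let $f(F)$ be its value at the generic points of $F$.
By M\"obius inversion there are integers $f_F$ such that
\begin{equation}\label{eq:expansion}
f(F)=\sum_{F_1\supset F}f_{F_1}\ \text{ for every layer }F\,,\qquad\text{that is,}\qquad f=\sum_Ff_F\,\one_F\,.
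\end{equation}
By Lemma \ref{lem:flats} this is the only way to write $f$ as a linear combination of indicator functions of flats.
Observe that the maximal layers with $f(F)\ne0$ are the maximal layers with $f_F\ne0$.

For $\chi\in\T$, let $\C_\chi$ be the module $\C$ on which $g\in A[M]$ acts as multiplication by $\exp(2i\pi\chi(g))$.
We set
\[
z(\chi)=\dim Z^1(A[M],\C_\chi)\,,\qquad z_0(\chi)=c(\supp(\chi))\,,\qquad\delta=z-z_0\,,
\]
where $Z^1$ is the space of $1$-cocycles and $c$ is the function of Section \ref{sec3}.
The same definitions for $\bar M$ give functions $\bar z$ and $\bar\delta=\bar z-z_0$ on the same group $\T$.

An edge $e$ of $\Gamma$ is \emph{dead} for $\chi$ if $\chi(e)\ne0$ and $n(e)\chi(e)=0$, and it is \emph{alive} otherwise.
A wall is \emph{exceptional} if its equation is $\chi(u)=\theta$, where the order of $\theta$ has at least two distinct prime factors.
A layer is \emph{regular} if it lies in no exceptional wall.

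\begin{lem}\label{lem:cocycles}
\begin{itemize}
\item[(1)] The number $z(\chi)$ depends only on the set of walls through $\chi$.
\item[(2)] If $\chi$ lies on no exceptional wall, then $z(\chi)=\bar z(\chi)$.
\item[(3)] The number $\bar z(\chi)$ is given by the formula defining $c(\supp(\chi))$, applied to the graph obtained from $\Gamma$ by deleting the dead edges.
\end{itemize}
\end{lem}

\begin{proof}
For $s\in S$ set $x_s=\exp(2i\pi\chi(s))$, and write $[k]_x=1+x+\dots+x^{k-1}$.
A cocycle $\xi$ satisfies $\xi(gh)=\xi(g)+g\cdot\xi(h)$.
Evaluating on the relations, we find that the cocycles correspond to the families $(\xi_s)_{s\in S}$ such that, for $s\ne t$,
\begin{equation}\label{eq:fox}
\begin{aligned}
{}[k]_{x_sx_t}\big((x_t-1)\xi_s-(x_s-1)\xi_t\big)&=0&&\text{if }m_{s,t}=2k\,,\\
[m]_{-x_s}\,(\xi_s-\xi_t)&=0&&\text{if }m_{s,t}=m\text{ is odd}\,.
\end{aligned}
\end{equation}
In the second case $x_s=x_t$.
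Discard the equations whose first factor vanishes, and set $\omega_s=\xi_s/(x_s-1)$ when $x_s\ne1$.
A remaining equation reads $\omega_s=\omega_t$ if $x_s\ne1$ and $x_t\ne1$, and it reads $\xi_t=0$ if $x_s\ne1=x_t$.
If $x_s=x_t=1$, it is trivial in the even case and reads $\xi_s=\xi_t$ in the odd case.
So $z(\chi)$ depends only on the support of $\chi$ and on the set of discarded equations, and both are determined by the walls through $\chi$.
This proves (1).
Applied to $\bar M$, where the discarded equations are those of the dead edges, it also proves (3).

For $m$ odd, $[m]_{-x}=0$ forces the order of $x$ to be $2k$, where $k>1$ divides $m$.
So, if $\chi$ lies on no exceptional wall, every cocycle satisfies $\xi_s=\xi_t$ for $m_{s,t}$ odd.
The corresponding homomorphism $A[M]\to\C\rtimes\C^*$ then factors through $A[\bar M]$, by Lemma \ref{lem:reduction}.
This proves (2).
\end{proof}

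A \emph{component} of $M$ is a layer $F$ which is maximal subject to $\delta(F)\ne0$.
We now describe the regular components.

A \emph{cut} of $\Gamma$ is a pair $(Z,E)$, where $Z\subset V$ and $E$ is a non-empty set of edges, such that $V\setminus Z$ can be partitioned into two \emph{sides} $X$ and $Y$ with $E$ the set of all edges between $X$ and $Y$.
It is \emph{minimal} if there is no other cut $(Z_1,E_1)$ with $Z_1\subset Z$ and $E_1\subset E$.
Every edge $e$ occurs in a minimal cut $(Z,\{e\})$, since $(V\setminus e,\{e\})$ is a cut.
For a cut $(Z,E)$ and a family $\theta=(\theta_e)_{e\in E}$ in $\Q/\Z$ we set
\[
F(Z,E,\theta)=\{\chi\in\T\mid\chi|_Z=0\text{ and }\chi(e)=\theta_e\text{ for all }e\in E\}\,,\qquad D(Z,E)=F(Z,E,0)\,.
\]
The group $D(Z,E)$ is divisible, because $E$ is bipartite.
If $\theta_e\ne0$ and $n(e)\theta_e=0$ for all $e\in E$, and if $F(Z,E,\theta)$ is non-empty, then it is a layer with direction $D(Z,E)$.
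We call it a \emph{cut layer}.

\begin{lem}\label{lem:components}
\begin{itemize}
\item[(1)] The group $D(Z,E)$ determines the cut $(Z,E)$.
The coordinates that are constant on a cut layer $F(Z,E,\theta)$ are those in $Z$, so their value is $0$.
\item[(2)] The regular components of $M$ are the cut layers $F(Z,E,\theta)$ such that $(Z,E)$ is minimal.
\item[(3)] A component with direction $D$ whose order in $\T/D$ is a prime power is regular.
\end{itemize}
\end{lem}

\begin{proof}
For every $x\in\Q/\Z$, the group $D(Z,E)$ contains the character equal to $x$ on $X$, to $-x$ on $Y$, and to $0$ on $Z$.
Hence $\chi(v)$ vanishes identically on $D(Z,E)$ if and only if $v\in Z$.
Similarly, for an edge $e\not\subset Z$, the function $\chi(e)$ vanishes identically on $D(Z,E)$ if and only if $e\in E$.
This proves (1).

It follows that a cut layer $F(Z,E,\theta)$ is regular, and that a generic point of it has support $V\setminus Z$ and set of dead edges $E$.
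By Lemma \ref{lem:cocycles}\,(3), $\bar\delta$ is positive at such a point.
Conversely, suppose that $\bar\delta(\chi)\ne0$.
By Lemma \ref{lem:cocycles}\,(3) there are two possibilities.
The first is that deleting the dead edges disconnects a component of the subgraph spanned by $\supp(\chi)$.
In that case let $X$ be one of the pieces and let $Y=\supp(\chi)\setminus X$.
The second is that some $u\notin\supp(\chi)$ has neighbours in $\supp(\chi)$, all joined to $u$ by dead edges.
In that case let $X=\{u\}$ and $Y=\supp(\chi)$.
In both cases $\chi$ lies in a cut layer with sides $X$ and $Y$.
So, the maximal layers with $\bar\delta(F)\ne0$ are the maximal cut layers.

Looking at a generic point, we see that an inclusion of cut layers $F(Z,E,\theta)\subset F(Z_1,E_1,\theta_1)$ holds if and only if $Z_1\subset Z$, $E_1\subset E$ and $\theta_1=\theta|_{E_1}$.
Thus a cut layer is maximal if and only if its cut is minimal.
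Finally, a layer containing a regular layer is regular, and $\delta(F)=\bar\delta(F)$ for regular $F$ by Lemma \ref{lem:cocycles}\,(2).
This proves (2).

If a coordinate is constant on a coset of $D$, then the order of its value divides the order of the coset in $\T/D$.
This proves (3).
\end{proof}

We identify the $2$-torsion subgroup of $\T$ with $\F_2^V$.
So $\langle X\rangle$ now denotes the $2$-torsion subgroup of $\T_X$.

\begin{prop}\label{prop:invariance}
Suppose that $A[M]$ and $A[M']$ have the same finite metabelian quotients.
Then we can identify $V'$ with $V$ so that $\Gamma'=\Gamma$ and $\nu_2\circ n'=\nu_2\circ n$, and so that some automorphism $\Phi$ of $\T$ has the following properties.
\begin{itemize}
\item[(P1)] $\Phi$ induces a bijection from the components of $M$ to the components of $M'$.
\item[(P2)] If $X,X'\subset V$ and $\Phi(\langle X\rangle)=\langle X'\rangle$, then $X=X'$.
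\item[(P3)] $\Phi(\T_X)=\T_X$ for every lower set $X$.
\end{itemize}
\end{prop}

\begin{proof}
There is an isomorphism $\psi$ between the profinite completions of the largest metabelian quotients of $A[M]$ and $A[M']$.
For each finite metabelian group $Q$ it induces a bijection $\Hom(A[M],Q)\to\Hom(A[M'],Q)$, which is natural in $Q$.
In particular it induces an isomorphism $\Phi:\T\to\T'$.

We first show that $z'\circ\Phi=z$.
Let $\chi\in\T$ have order $d$, and let $\zeta=\exp(2i\pi/d)$.
The systems \eqref{eq:fox} for $\chi$ and for $\Phi(\chi)$ have coefficients in $\Z[\zeta]$.
Choose a maximal ideal of $\Z[\zeta]$ modulo which both keep their ranks, and let $\F$ be its residue field.
Let $Q=\F\rtimes(\frac1d\Z/\Z)$, where $\frac1d$ acts as multiplication by $\zeta$.
There are $|\F|^{z(\chi)}$ homomorphisms $A[M]\to Q$ lifting $\chi$, and $|\F|^{z'(\Phi(\chi))}$ homomorphisms $A[M']\to Q$ lifting $\Phi(\chi)$.
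These two numbers are equal.

We have $z_0=\sum_Ya_Y\one_{\T_Y}$, and every $\T_Y$ contains $0$.
On the other hand, a generic point of a layer containing $0$ lies only on walls with $\theta=0$, so $\delta$ vanishes there by Lemma \ref{lem:cocycles}.
By \eqref{eq:expansion}, no layer containing $0$ occurs in the expansion of $\delta$.
Thus $z_0$ and $\delta$ are the parts of the expansion of $z$ carried by the flats that do, respectively do not, contain $0$.
Since $\Phi$ carries flats to flats and the expansions are unique, $\Phi$ carries the expansion of $\delta$ to that of $\delta'$, and the expansion of $z_0$ to that of $z_0'$.
The first statement gives (P1).
We have $\T_{X\cap Y}=\T_X\cap\T_Y$ and $\T_{X\cup Y}=\T_X+\T_Y$, so the second statement and Lemma \ref{lem:lower} show that, for every lower set $X$ of $\Gamma$, $\Phi(\T_X)=\T'_{X'}$ for some $X'\subset V'$.

Finally, $\psi$ induces an isomorphism $G_2[M]\to G_2[M']$, and the associated map $\varphi$ is the restriction of $\Phi$ to $\F_2^V$.
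Identify $V$ with $V'$ by the bijection $\sigma$ of Lemma \ref{lem:torus}.
Then $\Gamma'=\Gamma$, $\nu_2\circ n'=\nu_2\circ n$, and (P2) holds.
If $\Phi(\T_X)=\T_{X'}$, then $\Phi(\langle X\rangle)=\langle X'\rangle$, hence $X=X'$.
This gives (P3).
\end{proof}

\section{Rigidity of even Artin groups}\label{sec5}

\begin{thm}\label{thm:main}
Let $M$ and $M'$ be Coxeter matrices.
If $A[M]$ and $A[M']$ have the same finite metabelian quotients, then $\bar M\simeq\bar M'$.
\end{thm}

An even matrix is its own even reduction, so the conjecture of \cite{BP} follows at once.

\begin{corl}\label{cor:even}
For even Coxeter matrices $M$ and $M'$ the following are equivalent.
\begin{itemize}
\item[(1)] $M\simeq M'$.
\item[(2)] $A[M]\simeq A[M']$.
\item[(3)] $A[M]$ and $A[M']$ have the same finite metabelian quotients.
\end{itemize}
In particular, the family of even Artin groups is rigid.
\end{corl}

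The next corollary is deduced from the theorem by the argument that Liu \cite{Liu} uses in the right-angled case.

\begin{corl}\label{cor:all}
Let $M$ be an even Coxeter matrix and let $M'$ be any Coxeter matrix.
If $A[M]$ and $A[M']$ have the same finite quotients, and in particular if they are isomorphic, then $M\simeq M'$.
\end{corl}

\begin{proof}
By Theorem \ref{thm:main} we have $M\simeq\bar M'$.
So $A[\bar M']$ and $A[M']$ have isomorphic profinite completions, and they have the same number of homomorphisms to each finite group.
Hence every homomorphism from $A[M']$ to a finite group factors through the quotient $A[\bar M']$.
Suppose that $m'_{s,t}$ is odd for some $s\ne t$.
Then $s$ and $t$ are equal in $A[\bar M']$ but distinct in $W[M']$.
The group $W[M']$ is finitely generated and linear, hence residually finite, so some finite quotient separates $s$ from $t$.
This is a contradiction.
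So, $M'$ is even and $M'=\bar M'\simeq M$.
\end{proof}

We now prove Theorem \ref{thm:main}.
We fix an identification $\Gamma'=\Gamma$ and an automorphism $\Phi$ as in Proposition \ref{prop:invariance}, and we check the hypotheses of Proposition \ref{prop:criterion}.
Properties (P1)--(P3) are preserved when we exchange $M$ with $M'$ and replace $\Phi$ by $\Phi^{-1}$, so each lemma below also applies to $\Phi^{-1}$.
We denote by $C_k$ the subgroup of order $k$ of $\Q/\Z$.

\begin{lem}\label{lem:single}
Let $(Z,\{e\})$ be a minimal cut such that $k=n(e)\ge2$.
For $\theta\in C_k$ set $F_\theta=F(Z,\{e\},\theta)$.
\begin{itemize}
\item[(1)] For every $\theta\ne0$ in $C_k$, the flat $\Phi(F_\theta)$ is a regular component of $M'$.
\item[(2)] If $k\ge3$, then there is a unique minimal cut $(Z',\{e'\})$ such that $\Phi(D(Z,\{e\}))=D(Z',\{e'\})$, and we have $n'(e')=k$.
\end{itemize}
\end{lem}

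\begin{proof}
Set $D=D(Z,\{e\})$ and $D'=\Phi(D)$.
The map $\theta\mapsto\Phi(F_\theta)$ is an injective homomorphism $C_k\to\T/D'$.
For $\theta\ne0$, the flat $\Phi(F_\theta)$ is a component of $M'$, by Lemma \ref{lem:components}\,(2) and (P1).
Let $v$ be a coordinate that vanishes on $D'$.
Its value on $\Phi(F_\theta)$ is $h(\theta)$, for some homomorphism $h:C_k\to\Q/\Z$.
If $\theta\ne0$ has prime power order, then $\Phi(F_\theta)$ is regular by Lemma \ref{lem:components}\,(3), so it is a cut layer and $h(\theta)=0$.
Such elements generate $C_k$, hence $h=0$.
So every coordinate that is constant on some $\Phi(F_\theta)$ is zero on it, and (1) follows.

By Lemma \ref{lem:components} we have $D'=D(Z',E')$ for a unique minimal cut $(Z',E')$, and the $\Phi(F_\theta)$, $\theta\ne0$, are cut layers of this cut.
Let $g\in E'$.
The value of $\chi(g)$ on $\Phi(F_\theta)$ defines a homomorphism $C_k\to C_{n'(g)}$ which is non-zero on every $\theta\ne0$.
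Therefore $k$ divides $n'(g)$.

Assume that $k\ge3$, and choose a divisor $d$ of $k$ which is $4$ or an odd prime.
Suppose that $|E'|\ge2$.
Then one side $Y$ of the cut has at least two vertices lying on edges of $E'$.
Consider the characters that vanish outside $Y$ and take their values in $C_d\setminus\{0\}$ on $Y$.
Each of them lies in a cut layer of $(Z',E')$ for $M'$, whose order in $\T/D'$ divides $d$.
We obtain in this way at least $(d-1)^2$ distinct components of $M'$.
Their preimages under $\Phi$ are components of $M$ with direction $D$ and with order dividing $d$.
By Lemma \ref{lem:components} these preimages are regular, hence of the form $F_\theta$ with $\theta\in C_d\setminus\{0\}$.
This gives $(d-1)^2\le d-1$, which is false.
So $E'=\{e'\}$ and $k$ divides $n'(e')$.
The same argument for $\Phi^{-1}$ shows that $n'(e')$ divides $k$.
\end{proof}

In the next two lemmas $e=\{s,t\}$ is an $n$-big edge, $(Z,\{e\})$ is a minimal cut, and $(Z',\{e'\})$ is the cut given by Lemma \ref{lem:single}\,(2).
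We denote by $\eps_X$ the element of $\F_2^V$ with support $X$.

\begin{lem}\label{lem:position}
\begin{itemize}
\item[(1)] If $s$ and $t$ are incomparable for $\preceq$, then $e'=e$.
\item[(2)] If $t\preceq s$, then $Z=\st(t)\setminus e$, and we can write $e'=\{s',t'\}$ with $s'\equiv s$ and $\st(t')=\st(t)$.
If in addition $s\not\equiv t$, then $s'=s$.
\end{itemize}
\end{lem}

\begin{proof}
Set $O=V\setminus(Z\cup e)$.
The $2$-torsion subgroup of $D(Z,\{e\})$ is $P=\langle O\rangle\oplus\F_2\,\eps_e$.
Define $O'$ and $P'$ in the same way, so that $\Phi(P)=P'$.
By (P3), for each lower set $X$,
\begin{equation}\label{eq:meetjoin}
\Phi(P\cap\langle X\rangle)=P'\cap\langle X\rangle\quad\text{and}\quad\Phi(P+\langle X\rangle)=P'+\langle X\rangle\,.
\end{equation}
Let $r(X)$ be the common dimension of $P\cap\langle X\rangle$ and $P'\cap\langle X\rangle$.
It equals $|O\cap X|+1$ if $e\subset X$, and $|O\cap X|$ otherwise.
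If $X$ contains $t$ but not $s$, then
\begin{equation}\label{eq:split}
P\cap\langle X\rangle=\langle O\cap X\rangle\quad\text{and}\quad P+\langle X\rangle=\langle O\cup X\cup\{s\}\rangle\,.
\end{equation}
The same formulas hold with $s$ and $t$ exchanged, and for $P'$.

(1) For lower sets $X$ and $Y$, the number $r(X\cup Y)+r(X\cap Y)-r(X)-r(Y)$ is $1$ if $e$ has one end in $X\setminus Y$ and the other in $Y\setminus X$, and it is $0$ otherwise.
The same is true of $e'$.
Taking $X={\downarrow}s$ and $Y={\downarrow}t$, we get $e'=\{s',t'\}$ with $s'\in X\setminus Y$ and $t'\in Y\setminus X$.
By \eqref{eq:meetjoin}, \eqref{eq:split} and (P2),
\[
O\cap X=O'\cap X\quad\text{and}\quad O\cup Y\cup\{s\}=O'\cup Y\cup\{s'\}\,.
\]
Since $s\in X\setminus O$, the first equality gives $s\notin O'$.
Since also $s\notin Y$, the second gives $s=s'$.
By symmetry $t=t'$.

(2) We have $\st(t)\subset\st(s)$.
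A vertex of $\st(t)\setminus e$ is adjacent to both $s$ and $t$, so it belongs to $Z$.
Moreover $(\st(t)\setminus e,\{e\})$ is a cut, with $\{t\}$ as one side.
By minimality $Z=\st(t)\setminus e$ and $O=V\setminus\st(t)$.
By (1) applied to $\Phi^{-1}$, the ends of $e'$ are comparable.
Write $e'=\{s',t'\}$ with $t'\preceq s'$, so that $O'=V\setminus\st(t')$.

A lower set $X$ contains $e$ if and only if it contains $s$, and similarly for $e'$.
Hence
\[
|(O\cup\{s\})\cap X|=r(X)=|(O'\cup\{s'\})\cap X|\,.
\]
Each class is the difference of two nested lower sets.
So the complements $\st(t)\setminus\{s\}$ and $\st(t')\setminus\{s'\}$ meet each class in the same number of vertices, and some permutation $\tau$ preserving each class sends the latter to the former.
Set $s''=\tau(s')$ and $t''=\tau(t')$.
As $\tau$ is an automorphism of $\Gamma$,
\[
\st(t)\setminus\{s\}=\st(t'')\setminus\{s''\}\,.
\]
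Now $t''\in\st(t)\subset\st(s)$, hence $s\in\st(t'')$, and the equality forces $s=s''$.
It then gives $\st(t)=\st(t'')$.
Therefore $s'\equiv s$ and $t'\equiv t$.

If $s\equiv t$, then their class spans a complete graph, so $\st(t')=\st(t)$.
Suppose that $s\not\equiv t$.
Then $Y={\downarrow}t$ contains $t$ and $t'$, but neither $s$ nor $s'$.
By \eqref{eq:meetjoin}, \eqref{eq:split} and (P2),
\[
O\cap Y=O'\cap Y\quad\text{and}\quad O\cup Y\cup\{s\}=O'\cup Y\cup\{s'\}\,.
\]
Since $t'\in Y\setminus O'$, we get $t'\notin O$, that is, $t'\in\st(t)$.
Together with $t'\equiv t$ this gives $\st(t')=\st(t)$.
So $O=O'$, and the second equality gives $s=s'$.
\end{proof}

\begin{lem}\label{lem:pinned}
Suppose that $t\preceq s$ and that $t$ lies on an $n$-heavy edge $f\ne e$.
Then $e'=e$.
\end{lem}

\begin{proof}
Suppose that $e'\ne e$.
By Lemma \ref{lem:position}\,(2) there is a vertex $t_1\ne t$ with $\st(t_1)=\st(t)$: take $t_1=s$ if $s\equiv t$, and $t_1=t'$ otherwise.
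Set $K=\{v\in V\mid t\preceq v\}$.
This set contains $e$ and $e'$.
If $v\in K$, then $t_1\in\lk(t)\subset\st(v)$, hence $v\in\st(t_1)=\st(t)$.
Therefore
\begin{equation}\label{eq:K}
v\in\st(t)\subset\st(v)\qquad\text{for all }v\in K\,.
\end{equation}
The complement of $K$ is a lower set.
By (P3), $\Phi$ induces an automorphism $\Psi$ of $\T/\T_{V\setminus K}=(\Q/\Z)^K$.
We denote by $\rho:\T\to(\Q/\Z)^K$ the restriction map.

A \emph{line} is a subset $L=\{\alpha+x\lambda\mid x\in\Q/\Z\}$ of $(\Q/\Z)^K$, where $\lambda\in\{0,1,-1\}^K$ is non-zero.
We denote by $|L|$ the support of $\lambda$.
Two distinct points of $L$ differ at the coordinates in $|L|$ and at no other, and the only element of order $2$ in the direction of $L$ is $\eps_{|L|}$.
We say that $L$ is \emph{pure} if its points vanish outside $|L|$.

\medskip\noindent{\it Claim 1.}
Let $F$ be a component of $M$ such that $L=\rho(F)$ is a line.
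Then $\Psi(L)$ is a line and $\Psi(\eps_{|L|})=\eps_{|\Psi(L)|}$.
If $\Phi(F)$ is regular, then $\Psi(L)$ is pure.

\medskip\noindent{\it Proof of Claim 1.}
We have $\Psi(L)=\rho(\Phi(F))$, and the direction of the layer $\Phi(F)$ is of the form \eqref{eq:direction}.
The direction of $\Psi(L)$ has exactly one element of order $2$, so exactly one of the vectors $\lambda_i$ has a non-zero restriction to $K$.
This gives the first two assertions.
The last one follows from Lemma \ref{lem:components}.

\medskip
Write $f=\{t,u\}$.
Choose a minimal cut $(Z_f,\{f\})$ and a non-zero $\eta\in C_{n(f)}$.
By \eqref{eq:K} each vertex of $K\setminus f$ is adjacent to both $t$ and $u$, so it belongs to $Z_f$.
Hence $L=\rho(F(Z_f,\{f\},\eta))$ is a pure line with $|L|=f\cap K$.
By Lemma \ref{lem:single}\,(1) and Claim 1, $\Psi(L)$ is a pure line.

Since $n(e)\ge3$, we can choose distinct non-zero $\theta_1,\theta_2\in C_{n(e)}$ with $\theta_1\ne\eta$.
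Set $L_i=\rho(F(Z,\{e\},\theta_i))$.
We have $K\setminus e\subset Z$ and $K\setminus e'\subset Z'$, by \eqref{eq:K} and Lemma \ref{lem:position}\,(2).
So $L_1$ and $L_2$ are disjoint pure lines with $|L_i|=e$, and, by Lemma \ref{lem:single}, the $\Psi(L_i)$ are pure lines with $|\Psi(L_i)|=e'$.
In particular $\Psi(\eps_e)=\eps_{e'}$.

\medskip\noindent{\it Claim 2.}
One of $\Psi(\eps_{\{s\}})$ and $\Psi(\eps_{\{t\}})$ is supported in $e'$.

\medskip\noindent{\it Proof of Claim 2.}
Suppose first that $u\notin K$.
Then $L$ is the set of all points supported in $\{t\}$, and it meets both $L_1$ and $L_2$.
So $\Psi(L)$ has two distinct points supported in $e'$, hence $|\Psi(L)|\subset e'$.
By Claim 1, $\Psi(\eps_{\{t\}})$ is supported in $e'$.

Suppose now that $u\in K$, and set $Z_1=\st(t)\setminus\{s,t,u\}$.
The pair $(Z_1,\{e,f\})$ is a cut, with $\{t\}$ as one side.
We check that it is minimal.
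Let $(Z_2,E_2)$ be a cut with $Z_2\subset Z_1$ and $E_2\subset\{e,f\}$.
The vertices $s,t,u$ span a triangle disjoint from $Z_2$, so $E_2$ contains an even number of its edges, and $E_2=\{e,f\}$.
Thus $s$ and $t$ are on opposite sides.
Each vertex of $Z_1$ is adjacent to both, so it lies in $Z_2$.

For $i=1,2$ let $N_i$ be the image under $\rho$ of the component $F(Z_1,\{e,f\},(\theta_i,\eta))$.
It is the pure line with $|N_i|=\{s,t,u\}$ given by
\[
(\chi(t),\chi(s),\chi(u))=(x,\ \theta_i-x,\ \eta-x)\,,\qquad x\in\Q/\Z\,.
\]
The value $x=\theta_i$ gives a point of $N_i\cap L$, and the value $x=\eta$ gives a point of $N_i\cap L_i$.
Let $\alpha_i$ and $\mu_i$, respectively, be the images of these two points under $\Psi$.
We have $\alpha_1\ne\alpha_2$ because $\theta_1\ne\theta_2$, and $\alpha_1\ne\mu_1$ because $\theta_1\ne\eta$.
By Claim 1, $\Psi(N_1)$ and $\Psi(N_2)$ are lines, and $|\Psi(N_1)|=|\Psi(N_2)|$.
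Denote this set by $J$.

Let $y\in K\setminus e'$.
Since $\mu_i\in\Psi(L_i)$, we have $\mu_1(y)=\mu_2(y)=0$.
If $y\notin J$, then $\alpha_i(y)=\mu_i(y)=0$ for $i=1,2$.
The distinct points $\alpha_1,\alpha_2$ of $\Psi(L)$ then agree at $y$, so $y\notin|\Psi(L)|$.
If $y\in J$, then $\alpha_1(y)\ne\mu_1(y)=0$, so $y\in|\Psi(L)|$ because $\Psi(L)$ is pure.
Thus $J$ and $|\Psi(L)|$ coincide outside $e'$, and
\[
\Psi(\eps_{\{s\}})=\Psi(\eps_{|N_1|})+\Psi(\eps_{|L|})=\eps_J+\eps_{|\Psi(L)|}
\]
is supported in $e'$.
This proves Claim 2.

\medskip
By Claim 2 and the equality $\Psi(\eps_e)=\eps_{e'}$, the map $\Psi$ sends $\langle e\rangle$ onto $\langle e'\rangle$.
Hence $\Phi$ sends $\langle e\cup(V\setminus K)\rangle$ onto $\langle e'\cup(V\setminus K)\rangle$.
By (P2) we get $e=e'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $n$-big edge $e$ choose a minimal cut $(Z,\{e\})$, and let $\beta(e)$ be the edge $e'$ of Lemma \ref{lem:single}\,(2).
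This does not depend on $Z$: by Lemma \ref{lem:position}, either $e'=e$ for every choice, or there is only one choice.
The same construction for $\Phi^{-1}$ gives an inverse of $\beta$.
So $\beta$ is a bijection from the $n$-big edges to the $n'$-big edges, and $n'(\beta(e))=n(e)$.

Suppose that $e'=\beta(e)\ne e$.
By Lemma \ref{lem:position} we can write $e=\{s,t\}$ and $e'=\{s',t'\}$ with $t\preceq s$, $s'\equiv s$ and $t'\equiv t$.
By Lemma \ref{lem:pinned}, applied to $\Phi$ and to $\Phi^{-1}$, the edge $e$ is the only $n$-heavy edge containing $t$, and $e'$ is the only $n'$-heavy edge containing $t'$.
If $s\not\equiv t$, then $s'=s$, and condition (a) of Proposition \ref{prop:criterion} holds.
If $s\equiv t$, then Lemma \ref{lem:pinned} applies to $s$ and $s'$ as well, and condition (b) holds.
By Proposition \ref{prop:criterion} the weighted graphs $(\Gamma,n)$ and $(\Gamma,n')$ are isomorphic, that is, $\bar M\simeq\bar M'$.
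\end{proof}

\section{Examples}\label{sec6}

We first show that ``metabelian'' cannot be replaced by ``nilpotent'' in Corollary \ref{cor:even}; an example of the same kind is given in \cite{ELM}.
We use the matrices of \cite[Section 6]{BP},
\[
M_0=\begin{pmatrix}1&6&2\\6&1&10\\2&10&1\end{pmatrix},\qquad
N_0=\begin{pmatrix}1&2&2\\2&1&30\\2&30&1\end{pmatrix}.
\]

\begin{prop}
The groups $A[M_0]$ and $A[N_0]$ have the same finite nilpotent quotients, but not the same finite metabelian quotients.
\end{prop}

\begin{proof}
For both matrices, the $p$-part is a triangle with weights $p,1,1$ if $p\in\{3,5\}$, and with weights $1,1,1$ otherwise.
A finite nilpotent group is a quotient of a group if and only if each of its Sylow subgroups is.
So the first assertion follows from Theorem \ref{thm:p}.
The second follows from Corollary \ref{cor:even}.
\end{proof}

The difference is visible on the components.
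By Lemma \ref{lem:components}, each of the two matrices has fourteen of them.
Those of $N_0$ are all parallel, whereas those of $M_0$ form three parallel families, of sizes $2$, $4$ and $8$.

Next, solvable quotients do not suffice in Corollary \ref{cor:all}, and Theorem \ref{thm:main} cannot conclude that $M\simeq M'$.
Indeed, the braid group on five strands is an Artin group with abelianization $\Z$ and perfect commutator subgroup (Gorin--Lin \cite{GL}).
It therefore has the same finite solvable quotients as the even Artin group $\Z$.

Finally, the second group in Corollary \ref{cor:all} cannot be an arbitrary finitely generated residually finite group.
The direct product of two free groups of rank four is a right-angled Artin group, and by Platonov--Tavgen' \cite{PT} it has the same finite quotients as a finitely generated subgroup which is not finitely presented.

\begin{thebibliography}{99}

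\bibitem{BC} R. Blasco-Garc\'ia, J. I. Cogolludo-Agust\'in, \emph{Quasi-projectivity of even Artin groups}, arXiv:1803.05274.

\bibitem{BP} R. Blasco-Garc\'ia, L. Paris, \emph{On the isomorphism problem for even Artin groups}, J. Algebra 607 (2022). Statements are numbered as in arXiv:1909.00572.

\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, second edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{BMMN} N. Brady, J. McCammond, B. M\"uhlherr, W. Neumann, \emph{Rigidity of Coxeter groups and Artin groups}, Geom. Dedicata 94 (2002), 91--109.

\bibitem{DPS} A. Dimca, S. Papadima, A. I. Suciu, \emph{Topology and geometry of cohomology jump loci}, Duke Math. J. 148 (2009), 405--457.

\bibitem{DFPR} J. D. Dixon, E. W. Formanek, J. C. Poland, L. Ribes, \emph{Profinite completions and isomorphic finite quotients}, J. Pure Appl. Algebra 23 (1982), 227--231.

\bibitem{Droms} C. Droms, \emph{Isomorphisms of graph groups}, Proc. Amer. Math. Soc. 100 (1987), 407--408.

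\bibitem{ELM} M. Escart\'in Ferrer, G. Leoni, C. Mart\'inez P\'erez, \emph{Cohomology rings and $p$-local behavior of even Artin groups}, arXiv:2606.30558.

\bibitem{GHP} F. Gavazzi, I. Haladjian, L. Paris, \emph{Smallest quotients and profinite rigidity of irreducible spherical type Artin groups}, arXiv:2609.25940.

\bibitem{GL} E. A. Gorin, V. Ya. Lin, \emph{Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids}, Math. USSR-Sb. 7 (1969), 569--596.

\bibitem{Gub} J. Gubeladze, \emph{The isomorphism problem for commutative monoid rings}, J. Pure Appl. Algebra 129 (1998), 35--65.

\bibitem{HNRSV} S. Hughes, T. Ng, K. Ragosta, N. Scherich, Y. Verberne, \emph{Spherical and affine Artin groups, finite quotients, and the isomorphism problem}, arXiv:2609.27171.

\bibitem{KMNR} K. H. Kim, L. Makar-Limanov, J. Neggers, F. W. Roush, \emph{Graph algebras}, J. Algebra 64 (1980), 46--51.

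\bibitem{Koch} D. H. Kochloukova, \emph{On the Bieri-Neumann-Strebel-Renz $\Sigma^1$-invariant of even Artin groups}, arXiv:2009.14269.

\bibitem{KW} R. Kropholler, G. Wilkes, \emph{Profinite properties of RAAGs and special groups}, arXiv:1603.07197.

\bibitem{Liu} Z. Liu, \emph{Finite quotients of right-angled Artin groups}, arXiv:2609.21946.

\bibitem{MV} A. Martin, N. Vaskou, \emph{Characterising large-type Artin groups}, Bull. Lond. Math. Soc. 56 (2024).

\bibitem{Neumann} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{Paris} L. Paris, \emph{Artin groups of spherical type up to isomorphism}, J. Algebra 281 (2004), 666--678.

\bibitem{PT} V. P. Platonov, O. I. Tavgen', \emph{On the Grothendieck problem of profinite completions of groups}, Dokl. Akad. Nauk SSSR 288 (1986), 1054--1058.

\bibitem{RZ} L. Ribes, P. Zalesskii, \emph{Profinite groups}, second edition, Springer, 2010.

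\bibitem{Sartori} G. Sartori, \emph{Isomorphism invariance of the girth of Artin groups}, arXiv:2601.05078.

\bibitem{Suciu} A. I. Suciu, \emph{Profinite completions and cohomology jump loci}, arXiv:2609.38675.

\bibitem{Vaskou} N. Vaskou, \emph{The isomorphism problem for large-type Artin groups}, arXiv:2201.08329.

\end{thebibliography}

\end{document}
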